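\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title{Stars of the Permanent in Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A doubly stochastic matrix $B$ is called a star if
\[
\per\bigl((1-t)B+tA\bigr)\le(1-t)\per B+t\per A
\]
for all doubly stochastic $A$ of the same order and all $t\in[0,1]$. In 1979
Wang conjectured that every star of order $n\ge3$ is a permutation matrix.
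This is known to fail for $n=3$. We settle all remaining orders. With
\[
M(x)=\frac12\begin{pmatrix}1+x&1-x\\1-x&1+x\end{pmatrix},
\]
the matrix $M(0)\oplus I_{n-2}$ is a star for every $n$. Conversely, for
$n\ge1000$, every star other than a permutation matrix is
$M(x)\oplus I_{n-2}$ with $0\le x<1/4$, up to row and column permutations.
In these orders this proves the structure conjecture of Karuppanchetty and
Maria Arulraj. We also show that their direct-sum conjecture fails in every
order $n\ge5$.
\end{abstract}

\section{Introduction}

Let $\Omega_n$ be the polytope of $n\times n$ doubly stochastic matrices,
and let
\[
\per A=\sum_{\sigma\in S_n}\prod_{i=1}^n a_{i,\sigma(i)}.
\]
The polytope $\Omega_2$ consists of the matrices
\[
M(x)=\frac12\begin{pmatrix}1+x&1-x\\1-x&1+x\end{pmatrix},
\qquad -1\le x\le1,
\]
and $\per M(x)=(1+x^2)/2$ is convex. For $n\ge3$ the permanent is not convex
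on $\Omega_n$, and one may ask from which endpoints the convexity inequality
still holds. A matrix $B\in\Omega_n$ is a \textbf{star} if
\[
\per\bigl((1-t)B+tA\bigr)\le(1-t)\per B+t\per A
\qquad(A\in\Omega_n,\ 0\le t\le1).
\tag{1.1}
\]
Two matrices are \textbf{equivalent} if they differ by permutations of rows
and of columns. Equivalence preserves the property of being a star.

Brualdi and Newman \cite{brualdinewman} showed that permutation matrices
satisfy (1.1), and that the matrix with all entries $1/n$ need not. Wang
\cite{wang} conjectured that for each $n\ge3$ there are no stars besides the
permutation matrices. The conjecture is in Minc's catalogue of open problems
on permanents; see \cite{minc,cheonwanless}. It is distinct from Wang's
transform conjecture, recently proved by Lavi \cite{laviwang}.

Karuppanchetty and Maria Arulraj \cite{kma} refuted the case $n=3$ by showing
that $M(x)\oplus I_1$ is a star. They proposed two replacements. The
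\emph{direct-sum conjecture} says that a direct sum of stars is a star. The
\emph{structure conjecture} says that every star is equivalent to a direct
sum of matrices of order at most two. Maria Arulraj and Somasundaram
\cite{mas} gave sufficient conditions for direct sums of $2\times2$ blocks to
satisfy the inequality in (1.1). To our knowledge, both replacements have
remained open, as has Wang's conjecture in each order $n\ge4$.

Our first result decides Wang's conjecture in all orders.

\begin{theorem}[a non-permutation star in every order]
For every $n\ge2$,
\[
\boxed{\begin{pmatrix}1/2&1/2\\1/2&1/2\end{pmatrix}\oplus I_{n-2}
\quad\text{is a star}.}
\tag{1.2}
\]
Hence Wang's conjecture is false for every $n\ge3$.
\end{theorem}

The second shows that in large order every example has this shape.

\begin{theorem}[structure of stars]\leavevmode
\begin{enumerate}
\item[(a)] For $n\ge5$ and $1/2<x<1$, the matrix $M(x)\oplus I_{n-2}$ is not
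a star. Thus the direct-sum conjecture is false.
\item[(b)] In every order, a star with permanent greater than $1/3$ is
equivalent to a direct sum of matrices of order at most two.
\item[(c)] For $n\ge1000$, every star in $\Omega_n$ is a permutation matrix
or is equivalent to $M(x)\oplus I_{n-2}$ with $0\le x<1/4$. In particular,
the structure conjecture holds for $n\ge1000$.
\end{enumerate}
\end{theorem}

We do not prove the structure conjecture for $4\le n<1000$ beyond part (b).
Nor do we determine which $x\in(0,1/4)$ occur in part (c).

The argument runs as follows. Let $T_A(B)$ be the value at $B$ of the tangent
plane to the permanent at $A$. Theorem 1.1 amounts to the inequality
\[
T_A(B)\le\frac12\qquad(A\in\Omega_n)
\tag{1.3}
\]
for the matrix $B$ in (1.2). We round the rows of $A$ independently and
without bias to a random matrix $C$ with entries in $\{0,\frac12,1\}$. Then
$T_A(B)=\E\,T_C(B)$, and $T_C(B)$ can be read from a graph. It exceeds $1/2$
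only if at most two rows of $C$ are fractional. The column sums of $A$ force
enough outcomes with further fractional rows to offset this excess. For
Theorem 1.2, suitable test matrices $A$ show that a star of large order has
permanent greater than $1/3$. Local perturbations then exclude
indecomposable blocks of order three or more.

Several devices come from earlier work. The tangent criterion is that of
Brualdi and Newman \cite{brualdinewman}. Reading a stochastic matrix as a
random map with independent rows underlies the work of Kim and Roush
\cite{kimroush} and Lavi \cite{lavi} on $\per(I-A)$. Lemma 3.2 uses the
technique of \cite[Lemma~5.2]{lavi}: leave one row free, and count how often
each completed map occurs. Our rounding is Madow's systematic sampling
\cite{madow} with sample size two. Matrices whose permanental minors are
large compared with their permanent, as in Section 8, were used by Wanless
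\cite{wanless} to refute the Holens--\DJ okovi\'c conjecture.

Sections 2 and 3 set up the rounding, Sections 4 and 5 treat its two
difficult cases, and Section 6 proves Theorem 1.1. Theorem 1.2 is proved in
Sections 7 and 8.

\section{Tangents, rounding, and graphs}

Write $A(i|j)$ for $A$ with row $i$ and column $j$ deleted. For $n\times n$
matrices $A$ and $B$, put
\[
T_A(B)=\per A+\sum_{i,j}(b_{ij}-a_{ij})\per A(i|j)
=\sum_{i,j}b_{ij}\per A(i|j)-(n-1)\per A.
\tag{2.1}
\]
This is affine in $B$ and in each row of $A$. If $\varphi(t)=\per(B+tX)$,
then
\[
T_{B+tX}(B)=\varphi(t)-t\varphi'(t).
\tag{2.2}
\]

\begin{lemma}[tangent criterion]
A matrix $B\in\Omega_n$ is a star if and only if $T_A(B)\le\per B$ for all
$A\in\Omega_n$.
\end{lemma}

\begin{proof}
Take $X=A-B$. Inequality (1.1) says that $(\varphi(t)-\varphi(0))/t$ attains
its maximum on $(0,1]$ at $t=1$. By (2.2), the derivative of this quotient is
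$(\per B-T_{B+tX}(B))/t^2$. If $B$ is a star, the derivative is nonnegative
at $t=1$. If the tangent inequality holds throughout $\Omega_n$, the
derivative is nonnegative on all of $(0,1]$.
\end{proof}

Fix $A\in\Omega_n$. An entry greater than $1/2$ is \textbf{dominant}, and so
is the row containing it. The other rows are \textbf{spread}. A column with
no dominant entry is \textbf{free}. Dominant entries lie in distinct rows and
columns, so there are as many free columns as spread rows. Put
\[
\delta_i=\min\Bigl\{\frac12,\ 1-\max_j a_{ij}\Bigr\},
\qquad
z_i=\sum_{j\text{ free}}a_{ij}.
\tag{2.3}
\]

For each row $i$, divide a circle of circumference one into arcs of lengths
$a_{i1},\ldots,a_{in}$, placing the arcs of the free columns consecutively.
Choose a uniform point, independently for different rows. If this point and
its antipode lie in the arcs of columns $j$ and $j'$, let row $i$ of $C$ be
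$(e_j+e_{j'})/2$. We call $C$ the \textbf{rounding} of $A$. Its rows are
independent and $\E\,C=A$, so
\[
\per A=\E\per C,
\qquad
T_A(B)=\E\,T_C(B).
\tag{2.4}
\]

Regard $C$ as a multigraph whose vertices are the columns. Row $i$ is a loop
at $j$ if $j=j'$. Otherwise it is the edge $\{j,j'\}$, and we say that it is
\textbf{split}. Let $K$ be the number of split rows. A \emph{cycle} will
always have length at least two, and a \emph{tree} has neither cycles nor
loops. Discarding events of probability zero, we have the following facts.

\begin{enumerate}
\item[(R1)] A row $i$ with dominant entry in column $j$ becomes a loop at $j$
with probability $1-2\delta_i>0$. For $j'\ne j$, it becomes $\{j,j'\}$ with
probability $2a_{ij'}$.
\item[(R2)] A spread row $i$ is always split, and has $j$ as an end with
probability $2a_{ij}$. Both ends are free with probability
$\max(0,2z_i-1)$, and neither is free with probability $\max(0,1-2z_i)$.
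\item[(R3)] Every tree component of $C$ contains a free column.
\end{enumerate}

For (R3), note that each column that is not free is incident with its own
dominant row. A component without free columns therefore has at least as many
rows as columns.

\section{The tangent at a rounded matrix}

Let $P_\sigma$ be the permutation matrix with ones at the positions
$(i,\sigma(i))$. We say that $C$ \textbf{supports} $\sigma$ if
$c_{i,\sigma(i)}>0$ for all $i$.

\begin{lemma}[positive permanent]
Suppose that $\per C>0$. Let $c$ be the number of cycles and $r$ the number
of split rows lying on no cycle. Then $\per C=2^{c-K}$, and for every
$\sigma$,
\[
T_C(P_\sigma)\le(r+1)\per C.
\tag{3.1}
\]
If no cycle has length greater than two and $C$ does not support $\sigma$,
then
\[
T_C(P_\sigma)\le(r-1)\per C.
\tag{3.2}
\]
\end{lemma}

\begin{proof}
Each component has equally many rows and columns. It thus consists of a
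\emph{core}, which is one loop or one cycle, with trees attached. The $r$
rows outside the cores are bridges. A supported permutation assigns each
bridge to its end farther from the core, and orients each cycle in one of two
ways. Hence $\per C=2^{c-K}$.

If row $i$ is a bridge, let $D_i$ be the set of columns it separates from the
core. Otherwise let $D_i$ be the set of all columns of its component.
Deleting row $i$ makes $D_i$ a tree component. The edges of a tree can be
matched in exactly one way to its vertices other than a prescribed one.
Therefore
\[
\frac{\per C(i|j)}{\per C}=
\begin{cases}
2,&j\in D_i\text{ and $i$ is a bridge},\\
1,&j\in D_i\text{ and $i$ is in a core},\\
0,&j\notin D_i.
\end{cases}
\]
By (2.1), $T_C(P_\sigma)=(r+1-L)\per C$, where $L$ counts the rows with
$\sigma(i)\notin D_i$, bridges being counted twice. This gives (3.1).

Suppose that $L\le1$. Then $\sigma(i)\in D_i$ for every bridge. By induction
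from the leaves, $\sigma$ assigns each bridge to its far end, and so it maps
core rows to core columns. At most one core row is sent outside its own core.
Since each core has equally many rows and columns, none is. If all cores are
loops or $2$-cycles, it follows that $C$ supports $\sigma$. This proves
(3.2).
\end{proof}

If $\per C=0$, the components cannot all have equally many rows and columns,
so one of them is a tree.

\begin{lemma}[zero permanent]
Let $D$ be a tree component of $C$ with $\ell$ edges. For a row $i$ outside
$D$, let $u_i$ be the permanent of the matrix obtained from $C$ by deleting
row $i$ and all rows and columns of $D$. Then
\[
T_C(P_\sigma)=2^{-\ell}\sum_{\substack{i\text{ outside }D\\ \sigma(i)\in D}}u_i.
\tag{3.3}
\]
Moreover $u_i\le1$ and $\sum_i u_i\le2$. If a split row other than $i$ lies
outside $D$, then $u_i\le1/2$.
\end{lemma}

\begin{proof}
The minor $\per C(i|j)$ vanishes unless column $j$ is in $D$ and row $i$ is
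outside $D$. In that case it equals $2^{-\ell}u_i$. This gives (3.3).

Let each row outside $D$ independently pick a column, with the probabilities
given by $C$. Then $u_i$ is the probability that the rows other than $i$ pick
distinct columns. Outside $D$ there is one more row than there are columns.
An outcome therefore belongs to exactly two of these events if it is
surjective, and to none otherwise. Hence $\sum_i u_i\le2$. Finally, once all
other picks are fixed, a row other than $i$ has at most one pick that realizes
the event for $i$. A split row makes that pick with probability at most
$1/2$.
\end{proof}

From now until the end of Section 6, fix permutations $\sigma,\tau$ that
differ in exactly two rows, and put
\[
B=\frac12(P_\sigma+P_\tau),
\qquad
g=T_C(B).
\tag{3.4}
\]
These matrices $B$ are precisely those equivalent to the matrix in (1.2).

\begin{corollary}[exceptional roundings]\leavevmode
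\begin{enumerate}
\item[(a)] If $\per C>0$, then $g\le1/2$. If also $K\ge4$, then $g\le3/8$.
\item[(b)] If $C$ has a tree component with $\ell$ edges, then
$g\le2^{1-\ell}$. If moreover $g>1/2$, then either $K\le1$, or else $K=2$,
$\ell=1$, and $g\le3/4$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) If there is no cycle, then $C$ supports only one permutation. Averaging
(3.1) and (3.2) gives
\[
g\le K2^{-K},
\tag{3.5}
\]
which suffices. If there is exactly one cycle and it has length two, then
$r=K-2$ and $g\le(K-1)2^{1-K}$, which also suffices. In all other cases
$g\le(r+1)2^{-r-2}\le1/4$.

(b) The first bound follows from $\sum_i u_i\le2$. The sum in (3.3) has at
most $\ell+1$ terms. Thus $g>1/2$ forces $\ell\le1$ and $u_i>1/2$ for some
$i$, and hence $K\le\ell+1$. If $K=2$, then $\ell=1$, and only the split row
outside $D$ can have $u_i>1/2$. So $g\le\frac12(1+\frac12)$.
\end{proof}

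\section{Pure roundings and two spread rows}

Let $R$ be the set of dominant rows that are split in $C$. Call $C$
\textbf{pure} if every row of $R$ has a free end. Purity is a separate
condition on each dominant row, and it has positive probability. Conditioning
on it keeps the rows independent and does not affect the spread rows. By
(R1), every dominant row $i$ satisfies
\[
\Prob(i\in R\mid C\text{ is pure})\ge2z_i.
\tag{4.1}
\]
The column sums of $A$ will give a lower bound for the conditional mean of
$|R|$. We use that bound through the following elementary estimate.

\begin{lemma}[Bernoulli sums]
Let $Y$ be a sum of independent Bernoulli variables with
$\E Y\ge\lambda\ge0$. Put $Q_j=\Prob(Y=j)$ and
$Z=\lambda Q_0+(\lambda-1)Q_1$. Then
\[
Q_1\ge\lambda Q_0,
\qquad
2Q_2\ge Z,
\qquad
3Q_3\ge Z+(\lambda-2)Q_2.
\tag{4.2}
\]
\end{lemma}

\begin{proof}
Write $Y=\sum_a Y_a$. By independence,
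\[
\sum_{i\le j+1}iQ_i
=\sum_a\Prob(Y_a=1)\,\Prob(Y-Y_a\le j)
\ge\lambda\sum_{i\le j}Q_i.
\]
Take $j=0,1,2$.
\end{proof}

\begin{proposition}[two spread rows]
If $A$ has exactly two spread rows, then $\E g\le1/2$.
\end{proposition}

\begin{proof}
Let $h,k$ be the spread rows and $\alpha,\beta$ the free columns. Suppose
that an outcome has $g>1/2$. By Corollary 3.3, it has $R=\varnothing$,
$g\le3/4$, and a tree component with one edge. All columns other than
$\alpha,\beta$ carry loops. Hence one spread row is the edge
$\{\alpha,\beta\}$, and the other has no free end.

If no such outcome occurs, we are done. Otherwise (R2) lets us assume
$z_k>1/2>z_h$. Row $h$ is then never $\{\alpha,\beta\}$, and it has no free
end with probability $\theta=1-2z_h$. Thus $g\le1/2$ outside the event
$\mathcal E$ that $C$ is pure and row $k$ is $\{\alpha,\beta\}$.

Condition on $\mathcal E$, and let $Q_j=\Prob(|R|=j)$. By (4.1) and the
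column sums,
\[
\E|R|\ge2(2-z_h-z_k)\ge1+\theta.
\]
If $|R|=2$, then $K=4$, and by (R3) any tree component has at least three
edges. Corollary 3.3 gives $g\le3/8$ in this case. Consequently
\[
\E(g\mid\mathcal E)\le\frac12+\frac{\theta Q_0}4-\frac{Q_2}8.
\]
Lemma 4.1 gives
$2Q_2\ge(1+\theta)Q_0+\theta Q_1\ge(1+\theta)^2Q_0\ge4\theta Q_0$, which
completes the proof.
\end{proof}

\section{One spread row}

Suppose that $A$ has exactly one spread row $h$. Permute the columns of $A$
and $B$ together so that the dominant entries of $A$ lie on the diagonal. The
free column is then $h$. Put
\[
\theta=1-2a_{hh}\in[0,1].
\]
By (R2), $\theta$ is the probability that row $h$ \emph{avoids} column $h$,
that is, does not have $h$ as an end. The sum of column $h$ gives
\[
\sum_{i\ne h}2z_i=1+\theta.
\tag{5.1}
\]

Every outcome with $g>1/2$ is pure. Indeed, by Corollary 3.3 either
$R=\varnothing$, or $|R|=1$ and there is a tree component with one edge. That
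edge has $h$ as an end, by (R3). It is not row $h$, since otherwise $C$ would
support the identity. So it is the row in $R$.

Define
\[
\gamma_0=\gamma_1=\frac12,\qquad\gamma_2=\frac38,\qquad
\gamma_\ell=\frac14\quad(\ell\ge3).
\]
We write $[\,\cdot\,]$ for the indicator of a statement.

\begin{lemma}[pure values]
Let $C$ be pure. Put $\ell=|R|$ and $D=R\cup\{h\}$, and let row $h$ be
$\{v,w\}$.
\begin{enumerate}
\item[(a)] If exactly one of $v,w$ is in $D$, then $g\le\gamma_\ell$. If that
end is $h$ and neither $\sigma$ nor $\tau$ is the identity, then $g\le1/4$.
\item[(b)] If $v,w\in D$, then $g\le1/4$, unless $\{v,w\}=\{h,k\}$ and
$\{\sigma,\tau\}=\{\mathrm{id},(h\,k)\}$ for some $k$. In that case
$g\le1/2$.
\item[(c)] If $v,w\notin D$, then for every permutation $\pi$,
\[
T_C(P_\pi)=2^{-\ell}\Bigl([\pi(h)\in D]+\tfrac12[\pi(v)\in D]
+\tfrac12[\pi(w)\in D]\Bigr).
\tag{5.2}
\]
\end{enumerate}
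\end{lemma}

\begin{proof}
Without row $h$, the graph consists of the tree on $D$ with edges $\{i,h\}$,
$i\in R$, and a loop at every other column. Also $K=\ell+1$.

In (a) the permanent is positive and there is no cycle, so (3.5) gives
$g\le(\ell+1)2^{-\ell-1}\le\gamma_\ell$. Under the additional hypothesis the
only supported permutation is the identity, and (3.2) gives
$g\le\ell2^{-\ell-1}\le1/4$.

In (b) there is one cycle and $\per C=2^{-\ell}$. If the cycle is a triangle,
then $r=\ell-2$ and (3.1) gives $g\le(\ell-1)2^{-\ell}\le1/4$. Otherwise it is
a $2$-cycle on some pair $\{h,k\}$. Then $r=\ell-1$, and the supported
permutations are $\mathrm{id}$ and $(h\,k)$. Outside the exceptional case,
averaging (3.1) and (3.2) again gives $g\le(\ell-1)2^{-\ell}$. The
exceptional case is covered by Corollary 3.3(a).

In (c), apply (3.3). Here $u_h=1$, $u_v=u_w=1/2$, and all other $u_i$ vanish.
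\end{proof}

\begin{proposition}[one spread row]
If $A$ has exactly one spread row, then $\E g\le1/2$.
\end{proposition}

\begin{proof}
It suffices to bound the mean of $g$ conditional on an event that contains
all pure outcomes. Up to exchanging $\sigma$ and $\tau$, there are three
cases.

\medskip\noindent
\emph{Case 1: $\sigma=\mathrm{id}$ and $\tau=(k\,k')$ with $h\notin\{k,k'\}$.}
Condition on purity. In the situation of (5.2), $g=2^{-\ell}$, unless one of
$k,k'$ is an end of row $h$ and the other lies in $R$, in which case
$g=\frac54\,2^{-\ell}$. Hence $g\le\gamma_\ell$ with two exceptions, both of
which require row $h$ to avoid column $h$:
\begin{itemize}
\item $R=\varnothing$, where $g=1$;
\item $R$ is one of $\{k\},\{k'\}$, determined by row $h$, where $g=5/8$.
\end{itemize}
Choose the names so that $\Prob(R=\{k\})\ge\Prob(R=\{k'\})$. Put
$q=\Prob(k\in R)$, $s=1-q$, and $Q_j=\Prob(|R\setminus\{k\}|=j)$. By (4.1) and
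(5.1), Lemma 4.1 applies with $\lambda=\theta+s$. Since
$\Prob(|R|=2)=qQ_1+sQ_2$ and $\Prob(|R|\ge3)\ge qQ_2+Q_3$, we have
\[
8\Bigl(\E g-\frac12\Bigr)
\le\theta(1+3s)Q_0-\bigl(qQ_1+(1+q)Q_2+2Q_3\bigr).
\tag{5.3}
\]
Put $\kappa=(5+q+2\theta)/6$. Applying the inequalities (4.2) from last to
first gives
\[
qQ_1+(1+q)Q_2+2Q_3
\ge qQ_1+\frac23Z+\frac{1+q+2\theta}3Q_2
\ge qQ_1+\kappa Z
\ge(q\lambda+\kappa\lambda^2)Q_0.
\]
The last step is valid because the coefficient of $Q_1$ is
\[
q+\kappa(\lambda-1)=\frac{qs+\theta(5-q+2\theta)}6\ge0.
\]
Finally,
\[
q\lambda+\kappa\lambda^2-\theta(1+3s)
=(s-\theta)^2+s(1-s)+\frac{(\theta+s)^2(2\theta-s)}6.
\]
This is nonnegative if $s\le2\theta$. It is also nonnegative if $s>2\theta$,
since then
\[
(\theta+s)^2(s-2\theta)=s^3-3\theta^2s-2\theta^3\le s^2\le4(s-\theta)^2.
\]
Thus the right side of (5.3) is at most zero.

\medskip\noindent
\emph{Case 2: $\sigma=\mathrm{id}$ and $\tau=(h\,k)$.}
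This time condition on the purity requirement only in the rows other than
$k$. Row $k$ is a loop with probability $s=1-2\delta_k$, and is $\{h,k\}$
with probability $q=2a_{kh}$. In the remaining outcomes $C$ is not pure, so
$g\le1/2$. By Lemma 5.1, a pure outcome has $g\le\gamma_\ell$ with two
exceptions:
\begin{itemize}
\item $R=\varnothing$ and row $h$ is $\{k,w\}$ with $w\ne h$, where $g=3/4$;
\item rows $h$ and $k$ are both $\{h,k\}$, where $g\le1/2$.
\end{itemize}
Let $\eta\le\theta$ be the probability that row $h$ is $\{k,w\}$ for some
$w\ne h$. Since $a_{hk}\le\delta_k$, the probability that $k$ is not an end
of row $h$ is $1-2a_{hk}\ge s$. So row $h$ differs from $\{h,k\}$ with
probability at least $\eta+s$. With $Q_j=\Prob(|R\setminus\{k\}|=j)$, we
obtain
\[
8\Bigl(\E g-\frac12\Bigr)\le2\eta sQ_0-\bigl((\eta+s)qQ_1+sQ_2\bigr).
\tag{5.4}
\]
Lemma 4.1 applies with $\lambda=1+\eta-q$, and $\lambda\ge s$. After we use
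$Q_2\ge Z/2$, the coefficient of $Q_1$ is $(\eta+s)q+s(\eta-q)/2\ge0$. Hence
\[
(\eta+s)qQ_1+sQ_2\ge\Bigl((\eta+s)q\lambda+\frac{s\lambda^2}2\Bigr)Q_0.
\]
Moreover,
\[
\begin{aligned}
(\eta+s)q\lambda+\frac{s\lambda^2}2-2\eta s
&=\eta q\lambda+\frac s2\bigl((1-\eta)^2-q^2\bigr)\\
&\ge\frac s2\bigl(\eta^2+(1-\eta)^2-(q-\eta)^2\bigr)\ge0,
\end{aligned}
\]
because $|q-\eta|\le\max(\eta,1-\eta)$. Thus the right side of (5.4) is at
most zero.

\medskip\noindent
\emph{Case 3: neither $\sigma$ nor $\tau$ is the identity.}
Condition on purity. If $h$ is an end of row $h$, then $g\le1/4$ by Lemma
5.1. We claim that for each fixed value $\{v,w\}$ of row $h$ avoiding column
$h$,
\[
\E\bigl(g\mid\text{row $h$ is }\{v,w\}\bigr)\le\frac12+\frac{1-\theta}4.
\tag{5.5}
\]
This finishes the proof, since
\[
\frac{1-\theta}4+\theta\Bigl(\frac12+\frac{1-\theta}4\Bigr)
=\frac12-\frac{(1-\theta)^2}4.
\]

For a pair $\{k,k'\}$ not containing $h$, define
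\[
H(R)=\begin{cases}
1-|R|/4,&R\subseteq\{k,k'\},\\
\gamma_{|R|},&\text{otherwise}.
\end{cases}
\]
For each $\pi$, there is a pair for which the right side of (5.2) is at most
$H(R)$ for all $R$. If $h$ is one of $\pi(h),\pi(v),\pi(w)$, take the other
two. The parenthesis in (5.2) is then at most $1+\frac12|R\cap\{k,k'\}|$.
Otherwise any pair will do, since the right side of (5.2) is at most
$\gamma_\ell$. As $H(R)\ge\gamma_{|R|}$, Lemma 5.1 shows that $g$ is at most
the average of two such functions $H$. It remains to bound $\E H(R)$ by the
right side of (5.5).

Adding $k$ or $k'$ to a set lowers $H$ by at most $1/4$. Raise the
probabilities of $k\in R$ and $k'\in R$ by a total of $1-\theta$, stopping
early if both reach one. This lowers $\E H$ by at most $(1-\theta)/4$, so it
is enough to prove $\E H\le1/2$ for the new law.

Let $q,q'$ be the new probabilities, and put $\lambda=2-q-q'$ and
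$Q_j=\Prob(|R\setminus\{k,k'\}|=j)$. By (4.1) and (5.1), Lemma 4.1 applies
with this $\lambda$. Given $|R\setminus\{k,k'\}|=j$, the mean of $4H-2$ equals
\[
\lambda,\qquad-\Bigl(1-\frac\lambda2\Bigr),\qquad
-1+\frac{(1-q)(1-q')}2,\qquad-1
\]
for $j=0$, $j=1$, $j=2$, and $j\ge3$, respectively. The third value is at most
$-1+\lambda/3$, since $(1-q)(1-q')\le\lambda/2$. By (4.2),
\[
\Bigl(1-\frac\lambda3\Bigr)Q_2+Q_3\ge\frac{Z+Q_2}3\ge\frac Z2.
\]
Therefore
\[
4\,\E H-2\le\lambda Q_0-\Bigl(1-\frac\lambda2\Bigr)Q_1-\frac Z2
=\frac{\lambda Q_0-Q_1}2\le0.
\]
This proves (5.5).
\end{proof}

\section{Proof of the existence theorem}

Let $B$ be the matrix in (1.2), let $A\in\Omega_n$, and let $C$ be the
rounding of $A$. If $A$ has no spread row, then $C$ always supports the
permutation formed by the dominant entries of $A$. If $A$ has at least three
spread rows, then always $K\ge3$. In both cases Corollary 3.3 gives $g\le1/2$
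for every outcome. Propositions 4.2 and 5.2 cover the remaining cases. By
(2.4),
\[
T_A(B)=\E g\le\frac12=\per B.
\]
Lemma 2.1 now proves Theorem 1.1. \hfill\(\square\)

\begin{remark}[the column sums are needed]
Inequality (1.3) fails for row-stochastic $A$. If $A$ is obtained from $I_n$
by replacing its second row with its first, then $T_A(B)=1$.
\end{remark}

\section{Indecomposable stars}

We turn to Theorem 1.2. Now $B$ denotes an arbitrary member of $\Omega_n$,
and the notions of Section 2, including $\delta_i$ and the rounding $C$,
refer to $B$.

A doubly stochastic matrix is \textbf{indecomposable} if it is not equivalent
to a direct sum of two smaller ones. Every member of $\Omega_n$ is equivalent
to a direct sum of indecomposable blocks, each with permanent in $(0,1]$. If
$B_1\oplus B_2$ is a star, then so is $B_1$: take $A=A_1\oplus B_2$ in (1.1)
and divide by $\per B_2$.

\begin{lemma}[row bound]
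For every $B\in\Omega_n$,
\[
\per B\le\prod_{i=1}^n\bigl(\delta_i^2+(1-\delta_i)^2\bigr)^{1/2}
\le2^{-\sum_i\delta_i}.
\tag{7.1}
\]
\end{lemma}

\begin{proof}
Row $i$ is a convex combination of vectors
$(1-\delta_i)e_j+\delta_ie_{j'}$ with $j\ne j'$. This is clear for a dominant
row, and follows from the rounding for a spread row. By multilinearity it is
enough to prove the first inequality for matrices with such rows. As in Lemma
3.1, a nonzero permanent of such a matrix is a product of single entries and
of one factor $\prod\xi_i+\prod\zeta_i$ for each cycle. Here $\xi_i,\zeta_i$
are the two entries of row $i$. A cycle has at least two rows, so the
Cauchy--Schwarz inequality bounds its factor by
$\prod(\xi_i^2+\zeta_i^2)^{1/2}$.

For the second inequality, the function $\log(\delta^2+(1-\delta)^2)$ is
convex on $[0,1/2]$ and agrees with $-2\delta\log2$ at both endpoints.
\end{proof}

Our local tests rest on a consequence of Lemma 2.1 and (2.2). If $B$ is a
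star and $B+tX\in\Omega_n$ for small $t>0$, then
\[
\text{the coefficient of $t^2$ in $\per(B+tX)$ is nonnegative.}
\tag{7.2}
\]

\begin{lemma}[two-row test]
Let $B$ be a star, and let $i,k,w$ be distinct indices with
$b_{ki},b_{kk},b_{iw}>0$. Let $m_{jj'}$ be the permanent of $B$ with rows
$i,k$ and columns $j,j'$ deleted. Then for all $\xi,\zeta>0$,
\[
\xi\zeta\,m_{ik}\le(\xi+\zeta)(\xi m_{iw}+\zeta m_{kw}).
\tag{7.3}
\]
If in addition $b_{vv}>1/2$ for all $v\notin\{i,k\}$, then $\delta_w\ge1/3$.
\end{lemma}

\begin{proof}
Let $X$ have row $i$ equal to $\xi e_i+\zeta e_k-(\xi+\zeta)e_w$, row $k$
equal to the negative of this vector, and all other rows zero. Then
$B+tX\in\Omega_n$ for small $t>0$, and (7.2) is exactly (7.3).

For the second assertion, consider a term of $m_{iw}+m_{kw}$. It consists of
a directed path $w=v_0,v_1,\ldots,v_p$ that meets $\{i,k\}$ only at $v_p$,
together with a permutation of the remaining indices outside $\{i,k\}$. For a
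fixed path, the total weight of these permutations is at most
$m_{ik}/\prod_{a<p}b_{v_av_a}$. Hence
\[
\frac{m_{iw}+m_{kw}}{m_{ik}}
\le\sum_{\text{paths}}\ \prod_{a<p}\frac{b_{v_av_{a+1}}}{b_{v_av_a}}
\le\frac{\delta_w}{1-\delta_w}.
\]
For the last step, the ratios $b_{vv'}/b_{vv}$ with $v'\ne v$ sum to
$\delta_v/(1-\delta_v)\le1$ for each $v\notin\{i,k\}$. So the continuations
of any first step have total weight at most one. Taking $\xi=\zeta$ in (7.3)
gives $\delta_w/(1-\delta_w)\ge1/2$, as required.
\end{proof}

\begin{proposition}[indecomposable stars have small permanent]
An indecomposable star $B$ of order $n\ge3$ has $\per B\le1/3$.
\end{proposition}

\begin{proof}
Assume that $\per B>1/3$, and put the dominant entries on the diagonal. By
Lemma 3.1, $\per C\le1/2$ when $K\ge1$. Also $\per C\le1/4$ when $K\ge2$,
unless $K=2$ and the two split rows form a cycle. By (2.4), $B$ has at most
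two spread rows.

\smallskip\noindent
\emph{Two spread rows $i,k$.} Here
\[
\per B\le\frac14+\frac14\prod_{v\ne i,k}(1-2\delta_v),
\]
so the product exceeds $1/3$. Thus $\delta_v<1/3$ for $v\ne i,k$, and
$\sum_{v\ne i,k}\delta_v<\frac12\log3<1$. The total mass of rows $i,k$ outside
columns $i,k$ is therefore less than one. It is positive, since $B$ is
indecomposable. A spread row with a zero in column $i$ or $k$ has mass at
least $1/2$ outside these columns, so at most one of the two rows has such a
zero. We may thus name the rows so that $b_{ki},b_{kk}>0$ and $b_{iw}>0$ for
some $w\notin\{i,k\}$. Lemma 7.2 gives $\delta_w\ge1/3$, a contradiction.

\smallskip\noindent
\emph{One spread row $h$.} The off-diagonal entries of row $h$ sum to at
least $1/2$, and each is less than $1/2$. The same holds for column $h$. So
there are distinct $w,w'\ne h$ with $b_{hw},b_{hw'}>0$. There is also
$k\notin\{h,w\}$ with $b_{kh}>0$. Lemma 7.2 with $i=h$ gives
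$\delta_w\ge1/3$, and likewise $\delta_{w'}\ge1/3$.

Now $\per C>1/4$ requires that row $h$ be the only split row, or that the
split rows be $h$ and some $v$, both equal to $\{h,v\}$. Once row $h$ is
given, this forces a specified one of the rows $w,w'$ to be a loop. That has
probability at most $1/3$. Hence $\per B\le\frac14+\frac1{12}=\frac13$, a
contradiction.

\smallskip\noindent
\emph{No spread row, $n\ge4$.} Draw an arc $v\to v'$ when $v\ne v'$ and
$b_{vv'}>0$. Since $B$ is doubly stochastic and indecomposable, an arc enters
every nonempty proper set of indices. Suppose that $\delta_w<1/3$, and choose
an arc $i\to w$. By Lemma 7.2, the only arc entering $i$ comes from $w$. Thus
$\delta_i=b_{wi}\le\delta_w<1/3$. The same reasoning, applied to the arc
$w\to i$, shows that the only arc entering $w$ comes from $i$. Then no arc
enters $\{i,w\}$, which is impossible. Hence every $\delta_w$ is at least
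$1/3$, and (7.1) gives $\per B\le(5/9)^2<1/3$.

\smallskip\noindent
\emph{No spread row, $n=3$.} If all entries are positive, take
$X=\Pi-\Pi^{\mathsf T}$, where $\Pi$ is the matrix of a $3$-cycle. The
coefficient in (7.2) is $3-2\tr B<0$, a contradiction. So we may label the
indices $i,k,w$ with $b_{wk}=0$. Indecomposability gives $b_{ik}>0$, and
either $b_{kw}>0$ or both $b_{ki},b_{iw}>0$. Thus (7.3), which is symmetric
in $i$ and $k$, holds in either case. Here $m_{ik}=b_{ww}$, $m_{iw}=0$, and
$m_{kw}=b_{wi}$. Dividing by $\zeta$ and letting $\zeta\to0$ gives
$b_{ww}\le b_{wi}$, contrary to $b_{ww}>1/2$.
\end{proof}

Each indecomposable block of a star $B$ is a star with permanent at least
$\per B$. Proposition 7.3 therefore proves Theorem 1.2(b).

\section{Stars of large order}

\begin{lemma}[large stars have large permanent]
If $B$ is a star of order $n\ge1000$, then $\per B>1/3$.
\end{lemma}

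\begin{proof}
Take $m$ directed cycles of length $L+1$ that share one vertex $0$ and are
otherwise disjoint. Give every arc weight $1/m$, and give every vertex other
than $0$ a loop of weight $1-1/m$. This defines
$\Theta=\Theta_{m,L}\in\Omega_{mL+1}$. Each permutation of positive weight
uses exactly one of the cycles. Hence
\[
p:=\per\Theta(0|0)=\Bigl(1-\frac1m\Bigr)^{mL},
\qquad
\per\Theta=\frac p{(m-1)^L}.
\tag{8.1}
\]
We use the bound $(1-1/m)^m\ge0.36$, valid for $m\ge30$.

First let $L=4$ and $m=\lfloor(n-1)/4\rfloor$, so that $m-1\ge n/5$. Let
$A\in\Omega_n$ be the direct sum of $\Theta$ and a possibly empty identity
matrix. Permute $B$ so that $b_{00}\ge1/n$. Keeping only this entry in the
last sum of (2.1), we get
\[
\per B\ge T_A(B)\ge0.36^4\Bigl(\frac1n-\frac{625}{n^3}\Bigr)\ge\frac1{100n}.
\]
By (7.1), $\sum_i\delta_i\le\log_2(100n)$.

Now rearrange $B$ with its dominant entries on the diagonal. Then
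$1-b_{ii}\le2\delta_i$ for all $i$. For $n\ge1000$ it follows that
\[
\Delta:=n-\tr B\le2\log_2(100n)\le\frac{n-2}{30}.
\]
Label as $0$ an index with $b_{00}\ge1-\Delta/n$, and take
$A=\Theta_{n-1,1}$. With $m=n-1$, every $v\ne0$ satisfies
\[
\per A(v|v)=\frac{m-1}{m^2}\Bigl(1-\frac1m\Bigr)^{m-2}=\frac p{n-2}=\per A.
\]
Keeping only the diagonal terms in the last sum of (2.1) gives
\[
\per B\ge p\,b_{00}-\frac p{n-2}\sum_{v\ne0}(1-b_{vv})
\ge p\Bigl(1-\frac{2\Delta}{n-2}\Bigr)
\ge0.36\cdot\frac{14}{15}>\frac13.
\qedhere
\]
\end{proof}

It remains to restrict the blocks of order two. Suppose that $M(x)\oplus B'$
is a star and that $B'+tX$ is doubly stochastic. Put
$\varphi(t)=\per(B'+tX)$. Lemma 2.1 with $A=I_2\oplus(B'+tX)$, together with
the product rule, gives
\[
x\varphi(t)-t\varphi'(t)\le\frac{1+x^2}2\,\varphi(0).
\tag{8.2}
\]

\begin{lemma}[triangle test]
Let $0\le x<1$, and let $B_1,B_2,B_3$ be doubly stochastic matrices of order
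one or two. If $M(x)\oplus B_1\oplus B_2\oplus B_3$ is a star, then
$x\le1/2$.
\end{lemma}

\begin{proof}
Arrange each $B_j$ so that its diagonal entries equal some $b_j\ge1/2$, and
put $r_j=b_j/\per B_j\ge1$. Choose one index in each of the three blocks. Let
$X$ have entries $-1$ on the diagonal at these indices, entries $1$ along a
directed triangle through them, and zeros elsewhere. A permutation of
positive weight uses all three arcs of the triangle or none. Therefore
\[
\frac{\varphi(t)}{\varphi(0)}=\prod_{j=1}^3(1-r_jt)+r_1r_2r_3t^3
=1-s_1t+s_2t^2,
\]
where $s_1=r_1+r_2+r_3\ge3$ and $s_2=r_1r_2+r_1r_3+r_2r_3\le s_1^2/3$. Choose
$t$ with $s_1t=3(1-x)/(4-2x)$. Then $t\le1/4$, so the perturbed matrix is
doubly stochastic. By (8.2),
\[
\frac{(1-x)^2}2\ge(1-x)s_1t-(2-x)s_2t^2\ge\frac{3(1-x)^2}{4(2-x)}.
\]
Since $x<1$, this gives $x\le1/2$.
\end{proof}

For $n\ge5$, the matrix $M(x)\oplus I_3$ is a direct summand of
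$M(x)\oplus I_{n-2}$. Both $M(x)$ and $I_{n-2}$ are stars, so Lemma 8.2 proves
Theorem 1.2(a).

\begin{lemma}[hub test]
If $0\le x\le1/2$, $m\ge995$, and $M(x)\oplus I_{m+1}$ is a star, then
$x<1/4$.
\end{lemma}

\begin{proof}
Index $I_{m+1}$ by $0,\ldots,m$. Define $X$ by $X_{00}=-1$ and
$X_{0v}=X_{v0}=-X_{vv}=1/m$ for $v\ne0$, with zeros elsewhere. For
$0\le t\le1$ the matrix $I_{m+1}+tX$ is doubly stochastic, and
\[
\varphi(t)=(1-t)\Bigl(1-\frac tm\Bigr)^m
+\frac{t^2}m\Bigl(1-\frac tm\Bigr)^{m-1}.
\]
Put $F(x,t)=e^{-t}\bigl(x(1-t)+t(2-t)\bigr)$, which is at most one.
Differentiating, and then using $(1-t/m)^m\ge e^{-t}(1-t^2/m)$, we find
\[
x\varphi(t)-t\varphi'(t)
\ge\Bigl(1-\frac tm\Bigr)^m\bigl(x(1-t)+t(2-t)\bigr)-\frac{2t^2}m
\ge F(x,t)-\frac{3t^2}m.
\]
For $t\le0.44$, inequality (8.2) therefore requires
\[
F(x,t)-\frac{1+x^2}2\le0.0006.
\tag{8.3}
\]
This fails at each of the following four points.
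\[
\begin{array}{c|cccc}
(x,t)&(\frac14,0.44)&(\frac25,0.44)&(\frac25,\frac13)&(\frac12,\frac13)\\[2pt]
\hline
\text{lower bound for }F(x,t)&0.5322&0.586&0.589&0.636\\
(1+x^2)/2&0.53125&0.58&0.58&0.625
\end{array}
\]
The left side of (8.3) is concave in $x$. So (8.3) fails on $[1/4,2/5]$ with
$t=0.44$, and on $[2/5,1/2]$ with $t=1/3$.
\end{proof}

We can now prove Theorem 1.2(c). Let $B$ be a star of order $n\ge1000$. By
Lemma 8.1, $\per B>1/3$. By part (b), $B$ is equivalent to a direct sum of at
least $500$ blocks, each equal to $I_1$ or to some $M(x)$ with $0\le x<1$.

Lemma 8.2 shows that each block $M(x)$ has $x\le1/2$, and so has permanent at
most $5/8$. Since $(5/8)^3<1/3$, there are at most two such blocks. The
identity summand thus has order at least $996$. Lemma 8.3 now shows that each
block $M(x)$ has $x<1/4$, and so has permanent less than $17/32$. Since
$(17/32)^2<1/3$, there is at most one such block. This proves Theorem 1.2.
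\hfill\(\square\)

\end{document}
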